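\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\spn}{\operatorname{span}}
\numberwithin{equation}{section}

\begin{document}
\title[Densities under arbitrary volatility]{Absolutely continuous laws of forward rates under arbitrary volatility and jumps, and a dichotomy between densities and factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Densities for infinite dimensional jump-diffusions are usually obtained by Malliavin calculus, which needs smooth coefficients. If the volatility is merely bounded above and below, a given forward rate can have a singular law at a given time. We prove that under a bracket condition this happens only for exceptional maturities: at a fixed time, the rates at almost every $M$-tuple of maturities have a joint density. The model has finitely many analytic loading curves. Its coefficients may be discontinuous and path-dependent, its jumps need not be invertible, and no Brownian motion need be present. The bracket condition is also necessary for the conclusion to hold for all drivers. We further prove two theorems on random curves which involve no dynamics. If the jets of a smooth random curve have dimension larger than $M$, then its values at almost every $M$ points have a joint density. For any analytic random curve, the values at almost every $M$ points determine the whole curve on the singular part of their law.
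\end{abstract}
\maketitle

\section{Introduction}

This article asks when the forward rates $r_T(x_1),\dots,r_T(x_M)$ have a joint density at a fixed time $T$. Our main example is the solution of
\begin{equation}\label{eq:model}
dr_t=Ar_t\,dt+\sigma\,dZ_t+\sum_{j=1}^m\delta_j\,dL^j_t+d\Pi_t,\qquad A=\frac{d}{dx}.
\end{equation}
Here $\sigma,\delta_1,\dots,\delta_m$ are analytic curves, $Z$ is a non-degenerate noise, the $L^j$ are arbitrary adapted c\`adl\`ag processes, and $\Pi$ adds finitely many jumps of arbitrary shape. The scalar coefficients are absorbed in the drivers. Thus \eqref{eq:model} covers drift and volatility fields with values in a fixed finite dimensional space of analytic curves, however they depend on the state or on the past.

For smooth Markovian equations two theories are available. Bj\"ork and Gombani \cite{BG}, Bj\"ork and Svensson \cite{BS} and Filipovi\'c and Teichmann \cite{FT} describe the models with finite dimensional realizations. At the other end, Baudoin and Teichmann \cite{BT} show that under H\"ormander's condition all finite dimensional projections have densities. Forster, L\"utkebohmert and Teichmann \cite{FLT}, whose paper is our starting point, extend this to invertible jumps of finite activity. Later work treats infinite activity in finite dimension \cite{Cass,HPZ} and parabolic equations \cite{GH}. These density results use Malliavin calculus. The approximation method of \cite{FP,Rom} avoids it, but needs a modulus of continuity for the volatility.

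Without any regularity there is a real obstruction. Fabes and Kenig \cite{FK} constructed a real martingale whose volatility lies between two positive constants and whose law at time $T$ is singular. Krylov's estimate \cite{Kry} and its recent kinetic version \cite{HZ} allow such volatilities, but they average over time and give no density at a prescribed date. We keep the date fixed and average over maturities instead. This gives three results.

\begin{itemize}
\item Suppose that the brackets $A^n\sigma$ satisfy the rank condition of Assumption \ref{ass:rank}. Then for every $M$ the rates of \eqref{eq:model} have a joint density at almost all $(x_1,\dots,x_M)$, whatever $L^j$ and $\Pi$ are. If the condition fails, suitable $L^j$ make the model finite dimensional (Theorem \ref{thm:main}).
\item For any smooth random curve, a joint density at almost all $M$-tuples exists as soon as the law of some jet has Hausdorff dimension larger than $M$ at almost every point (Theorem \ref{thm:dim}).
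\item For any analytic random curve and almost all $M$-tuples, the law of the $M$ values splits into an absolutely continuous part and a part on which these values determine the entire curve (Theorem \ref{thm:dich}).
\end{itemize}

The last statement explains why the two theories above are complementary. For analytic curves and typical maturities, the only obstacle to a density is that the rates serve as factors, in a measurable version of the sense of Duffie and Kan \cite{DK}. We do not obtain smooth densities, and exceptional maturities do occur (Remark \ref{rem:sharp}).

Our tools come from projection theory. For $M=1$ and polynomials of bounded degree, Theorem \ref{thm:dim} belongs to the restricted projection problem treated by Gan, Guo and Wang \cite{GGW} and by Jeon and Oh \cite{JO}. The use of decoupling comes from that subject. For orthogonal projections of $\R^n$, the link between singularity and almost sure injectivity is due to Tasso \cite{Tas}; see also \cite{BGS}. For Theorem \ref{thm:dich} we apply on jet spaces the blow-up argument of De Philippis and Rindler \cite{DR}, in the form developed for Carnot groups in \cite{DMMPR}.

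Section 2 contains the assumptions. In Section 3 we show, by a prediction argument, that the law of $r_T$ has infinite dimension. In Section 4 we pass from dimension to densities. Section 5 proves the dichotomy, and Section 6 treats arbitrage-free models, among them the Vasi\v{c}ek model with jumps from \cite{FLT}. The Appendix derives an estimate for averages over polynomial graphs from the decoupling theorem.

\section{Setting and Assumptions}

Let $(\Omega,\F,(\F_t)_{t\ge0},P)$ be a filtered probability space satisfying the usual conditions, and fix $T>0$. Curves are real functions on $I=(0,\infty)$, and $S_tf=f(\cdot+t)$. A \emph{smooth random curve} is a random element of $C^\infty(I)$. For $\bx\in I^M$ we write
\[
f(\bx)=(f(x_1),\dots,f(x_M)),\qquad j^k_xf=(f(x),f'(x),\dots,f^{(k)}(x)).
\]
For a random vector $Y$, let $\dim Y$ be the infimum of the Hausdorff dimensions of the Borel sets which contain $Y$ with positive probability. Equivalently \cite[Chapter 10]{Fal}, $\dim Y$ is the essential infimum, under the law of $Y$, of
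\[
y\mapsto\liminf_{\epsilon\to0}\frac{\log P(|Y-y|<\epsilon)}{\log\epsilon}.
\]
The number $\dim j^k_xr$ is non-decreasing in $k$. The letter $C$ denotes constants which may change from line to line.

The following assumptions concern equation \eqref{eq:model}. Theorems \ref{thm:dim} and \ref{thm:dich} do not use them.

\begin{assumption}\label{ass:basic}
The curves $\sigma,\delta_1,\dots,\delta_m$ are real analytic, and $r_0$ is a deterministic smooth curve. The processes $Z,L^1,\dots,L^m$ are real, adapted and c\`adl\`ag. Moreover $\Pi_t=\sum_{\tau_i\le t}\chi_i$, where the stopping times $\tau_i$ increase to infinity, $P(\tau_i=T)=0$, and $\chi_i$ is an $\F_{\tau_i}$-measurable smooth random curve.
\end{assumption}

The solution is defined by variation of constants and integration by parts. With $N_t=Z_t\sigma+\sum_jL^j_t\delta_j$ it is
\begin{equation}\label{eq:mild}
r_T=S_T(r_0-N_0)+\sum_{\tau_i\le T}S_{T-\tau_i}\chi_i+N_T+\int_0^TS_{T-u}AN_u\,du .
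\end{equation}
For semimartingale drivers this is the usual mild solution.

\begin{assumption}\label{ass:rank}
For every $n\ge0$,
\[
A^n\sigma\notin U_n:=\spn\{A^i\sigma\ (0\le i<n),\ A^i\delta_j\ (0\le i\le n,\ 1\le j\le m)\}.
\]
\end{assumption}

Up to sign, the $A^n\sigma$ are the iterated brackets of the drift $r\mapsto Ar$ with $\sigma$. For $m=0$ the assumption says that $\sigma$ is not quasi-exponential, that is, it solves no linear differential equation with constant coefficients. The brackets need not span a dense subspace.

We call an adapted c\`adl\`ag process $Z$ \emph{uniformly rough at $T$} if there are $t_0<T$, $\theta,c\in(0,1)$, $p\in(1,2]$ and $C_0>0$ such that
\begin{align}
E\big(|Z_u-Z_t|^p\mid\F_t\big)&\le C_0^p\,(u-t)^{p\theta},\label{eq:R1}\\
P\big(|Z_u-\zeta|\le c(u-t)^\theta\mid\F_t\big)&\le1-c\label{eq:R2}
\end{align}
for all $t_0\le t<u\le T$ and all $\F_t$-measurable $\zeta$.

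\begin{assumption}\label{ass:rough}
For every $\epsilon>0$ there is a process, uniformly rough at $T$, which coincides with $Z$ on $[0,T]$ with probability at least $1-\epsilon$.
\end{assumption}

\begin{example}\label{ex:rough}
Assumption \ref{ass:rough} holds in the following two cases. The coefficients are only required to be predictable.
\begin{enumerate}
\item[(a)] $Z$ is an It\^o semimartingale with drift $b_t$, continuous martingale part $\int\sqrt{v_t}\,dB_t$ and jump compensator $\nu_t(dz)\,dt$. Almost surely, $b$, $v$, $1/v$ and $\int(1\wedge z^2)\,\nu(dz)$ are bounded in a left neighbourhood of $T$.
\item[(b)] $Z$ is the integral of $v$ against a symmetric $\alpha$-stable process, $1<\alpha<2$. Almost surely, $v$ and $1/v$ are bounded in a left neighbourhood of $T$.
\end{enumerate}
To see this, modify $Z$ after a time close to $T$. Replace the coefficients by constants whenever one of the listed quantities exceeds a large level, and in case (a) delete the jumps larger than $1$. This changes $Z$ only with small probability. An increment over a time $h$ is now $D+O(h)$, where $D$ is conditionally centred. By the Burkholder--Davis--Gundy inequalities its conditional norms satisfy $\|D\|_p\le Ch^\theta$ and $\|D\|_q\ge h^\theta/C$ for some $1<q<p\le2$. Here $\theta=1/2$ in case (a) and $\theta=1/\alpha$ in case (b). This gives \eqref{eq:R1}. For every real $z$,
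\[
\|D-z\|_q\ge\max(|z|,\|D\|_q/2)\ge\|D-z\|_p/C .
\]
The Paley--Zygmund inequality therefore gives \eqref{eq:R2} for small $h$.
\end{example}

\section{The dimension of the law}

We consider curves of the slightly more general form
\begin{equation}\label{eq:general}
r=g+e+\int_0^TS_{T-u}\Big(Z_u\sigma+\sum_{j=1}^mL^j_u\delta_j\Big)du .
\end{equation}
Here $e$ is any random element of a fixed finite dimensional space $\mathcal E$ of analytic curves. The curve $g$ is known before $T$: there are $\F_t$-measurable smooth random curves $g_t$ such that, almost surely, $g=g_t$ for all $t<T$ close enough to $T$.

\begin{proposition}\label{prop:dim}
Let Assumptions \ref{ass:basic} and \ref{ass:rank} hold and let $Z$ be uniformly rough at $T$. Then the curve \eqref{eq:general} satisfies $\dim j^k_xr\to\infty$ as $k\to\infty$, for every $x\in I$.
\end{proposition}

The idea is that an observer who knows the past and an approximate jet of $r$ can predict a long sequence of increments of $Z$. By \eqref{eq:R2}, any fixed value of the jet is very unlikely to produce so many correct predictions.

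\begin{proof}
\emph{Step 1: moments of $Z$.} Put $U_n'=U_n+\R A^n\sigma$, so that $U_n\subset U_n'\subset U_{n+1}$. If $A^n\sigma\in U_n+\mathcal E$, then Assumption \ref{ass:rank} shows that $\mathcal E\cap U_n'$ is strictly larger than $\mathcal E\cap U_n$. This can happen only finitely often. Hence $A^n\sigma\notin U_n+\mathcal E$ for all $n\ge n_0$.

On a finite dimensional space of analytic curves, $j^k_x$ is injective for large $k$. So for $n\ge n_0$ there is a finite linear combination $\ell_n$ of derivatives at $x$ which vanishes on $U_n+\mathcal E$ and has $\ell_n(A^n\sigma)=n!$. By Taylor's formula, $\ell_n(S_s\sigma)=s^n+O(s^{n+1})$ and $\ell_n(S_s\delta_j)=O(s^{n+1})$. The paths of the drivers are bounded. Thus almost surely, as $h=T-t\downarrow0$,
\begin{equation}\label{eq:moments}
h^{-n-1}\big(\ell_n(r)-\zeta_{n,t}\big)=\int_0^1(1-v)^nZ_{t+hv}\,dv+O(h).
\end{equation}
Here $\zeta_{n,t}$ is the contribution of $g_t$ and of the integral over $[0,t]$, and it is $\F_t$-measurable.

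\emph{Step 2: a kernel of low degree.} Define $\epsilon$ by $C_0\epsilon^\theta=c^2/20$, and let $\kappa>0$ be arbitrary. Polynomials are dense in $L^2(\R_{\ge0},(1+w)e^{-w}dw)$. Approximating the indicator of a short interval around $\kappa$, we find a polynomial $q$ with
\[
\int_0^\infty|w-\kappa|\,q(w)^2e^{-w}dw<\epsilon\kappa\int_0^\infty q(w)^2e^{-w}dw .
\]
Put $\eta=\kappa/N$, and let $\psi$ be the probability density on $[0,1]$ proportional to $q(Nv)^2(1-v)^N$. By dominated convergence we can fix $N\ge\max(n_0,2\deg q)$ so large that $\eta<1$ and
\begin{equation}\label{eq:kernel}
\int_0^1|v-\eta|\,\psi(v)\,dv\le\epsilon\eta,\qquad(1-\eta)^{2N+2}\ge e^{-3\kappa}.
\end{equation}
We can write $\psi(v)=\sum_{n=N}^{2N}b_n(1-v)^n$. Choose $k$ such that $\ell_N,\dots,\ell_{2N}$ depend only on the $k$-jet at $x$. We regard them as functionals on $\R^{k+1}$ and put $Y=j^k_xr$.

\emph{Step 3: predictions.} We may assume $h_0=T-t_0\le1$. Let $h_i=(1-\eta)^ih_0$ and $t_i=T-h_i$, so that $t_{i+1}-t_i=\eta h_i$. For $y\in\R^{k+1}$ define the $\F_{t_i}$-measurable variable
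\[
\pi_i(y)=\sum_{n=N}^{2N}b_nh_i^{-n-1}\big(\ell_n(y)-\zeta_{n,t_i}\big).
\]
Since $\theta<1$, formula \eqref{eq:moments} gives almost surely, as $i\to\infty$,
\begin{equation}\label{eq:pred}
|\pi_i(Y)-Z_{t_{i+1}}|\le(\eta h_i)^\theta\big(\Delta_i+o(1)\big),
\end{equation}
where
\[
\Delta_i=(\eta h_i)^{-\theta}\int_0^1|Z_{t_i+h_iv}-Z_{t_{i+1}}|\,\psi(v)\,dv .
\]
Write $E_i=E(\cdot\mid\F_{t_i})$. By \eqref{eq:R1}, \eqref{eq:kernel} and Jensen's inequality, $E_i\Delta_i\le c^2/20$.

We need a law of large numbers for the $\Delta_i$. The part of $\Delta_i$ which comes from times before $t_{i+l}$ is $\F_{t_{i+l}}$-measurable. The rest has $L^p$-norm at most $C(1-\eta)^l$, uniformly in $i$. Hence
\[
\Delta_i-E_i\Delta_i=\sum_{l\ge0}(E_{i+l+1}-E_{i+l})\Delta_i,
\]
and the $l$-th term has $L^p$-norm at most $C(1-\eta)^l$. For fixed $l$ these terms are martingale differences in $i$. Since $p\le2$, Burkholder's inequality gives
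\[
\Big\|\sum_{i<K}(\Delta_i-E_i\Delta_i)\Big\|_p\le CK^{1/p}.
\]
Apply the Borel--Cantelli lemma along the powers of $2$ and use $\Delta_i\ge0$. We obtain $\limsup_KK^{-1}\sum_{i<K}\Delta_i\le c^2/10$ almost surely. So the indices with $\Delta_i>c/4$ have upper density at most $2c/5$.

Let $G_K$ be the event that $|\pi_i(Y)-Z_{t_{i+1}}|\le\frac c2(\eta h_i)^\theta$ for at least $(1-c/2)K$ indices $i<K$. By \eqref{eq:pred}, almost surely $G_K$ occurs for all large $K$.

\emph{Step 4: small balls.} Fix $y\in\R^{k+1}$. If $|Y-y|\le h_K^{2N+2}$, then $|\pi_i(Y)-\pi_i(y)|\le Ch_K$ for all $i<K$. This is at most $\frac c2(\eta h_i)^\theta$ once $K$ exceeds a deterministic bound. If $G_K$ also occurs, then at least $(1-c/2)K$ of the events
\[
\big\{|\pi_i(y)-Z_{t_{i+1}}|\le c(\eta h_i)^\theta\big\}\in\F_{t_{i+1}},\qquad i<K,
\]
occur. By \eqref{eq:R2}, the $i$-th event has conditional probability at most $1-c$ given $\F_{t_i}$. Azuma's inequality and \eqref{eq:kernel} now give, for large $K$ and all $y$,
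\[
P\big(G_K,\ |Y-y|\le h_0^{2N+2}e^{-3\kappa K}\big)\le e^{-c^2K/8}.
\]
Put $s=c^2/(24\kappa)$. The law of $Y$ restricted to $\bigcap_{K\ge K_0}G_K$ gives mass at most $C\rho^s$ to every ball of radius $\rho$. It therefore vanishes on sets of dimension less than $s$. Letting $K_0\to\infty$ gives $\dim Y\ge s$. As $\kappa$ was arbitrary, the proof is complete.
\end{proof}

\section{Absolutely continuous laws at almost all maturities}

The next theorem assumes no equation and no moments.

\begin{theorem}\label{thm:dim}
Let $r$ be a smooth random curve and $M\ge1$. Suppose that for almost every $x\in I$ there is $k$ with $\dim j^k_xr>M$. Then for almost every $\bx\in I^M$ the law of $r(\bx)$ is absolutely continuous with respect to Lebesgue measure on $\R^M$.
\end{theorem}

The proof uses the following estimate, which is proved in the Appendix. For a bounded Borel function $f$ on $[0,1]\times\R$ and $a\in\R^{k+1}$ put
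\[
\mathcal Tf(a)=\int_0^1f(t,a_0+a_1t+\dots+a_kt^k)\,dt .
\]

\begin{lemma}\label{lem:average}
Let $k\ge1$, $p=k(k+1)$, $R,\gamma>0$ and $\lambda\ge1$. Suppose that $|f|\le1$ and that each $f(t,\cdot)$ is continuous with Fourier support in $\{\lambda\le|\xi|\le4\lambda\}$. Then
\[
\sum_Q\sup_Q|\mathcal Tf|^p\le C\lambda^{1+\gamma},
\]
where $Q$ runs over the cubes of the grid of mesh $1/\lambda$ which meet $[-R,R]^{k+1}$. The constant depends only on $k,R,\gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
\emph{Step 1: reduction.} It suffices to consider maturities in a compact interval. After an affine change of variable we take it to be $[0,1]$. Fix integers $k_0,R$ and a rational $s>M$. Choose $k>k_0$ and $\gamma>0$, depending only on $k_0$ and $s$, with $s(1-k_0/k)=M+2\gamma$. Call a pair $(x,f)$, consisting of a point and a curve, \emph{good} if
\[
\|f\|_{C^{k+1}[0,1]}\le R\quad\text{and}\quad P\big(|j^{k_0}_xr-j^{k_0}_xf|<\epsilon\big)\le R\epsilon^s\ \text{ for all }\epsilon>0 .
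\]
For almost every $\bx$ there are $k_0$ and $s$ such that, almost surely, all $(x_i,r)$ are good for large $R$. There are only countably many choices of parameters. It is therefore enough to prove that
\[
\mu(d\bx,dy)=d\bx\,P\big(r(\bx)\in dy,\ (x_i,r)\text{ is good for all }i\big)
\]
is absolutely continuous on $[0,1]^M\times\R^M$.

\emph{Step 2: dyadic approximation.} For $n\ge1$ put $\lambda=2^n$ and $\rho=2^{-\lceil n/k\rceil}$. For a dyadic interval $J$ of length $\rho$, let $G_J$ be the event that $(x,r)$ is good for a set of $x\in J$ of positive length. Let $w_n(\bx)=\prod_i1_{G_{J_i}}$, where $J_i$ is the interval of length $\rho$ containing $x_i$. Define
\[
\mu_n(d\bx,dy)=d\bx\,E\big(w_n(\bx);\,r(\bx)\in dy\big).
\]
These measures decrease to a limit $\mu_\infty\ge\mu$. In particular $\sum_n\|\mu_n-\mu_{n+1}\|\le1$ in total variation.

Let $\phi$ be a real even Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\phi_n=\lambda\phi(\lambda\,\cdot)$, and let $\mathcal M_n$ be convolution with $\phi_n^{\otimes M}$ in the variable $y$. The signed measures $\mathcal M_n\mu_n$ are absolutely continuous and converge weakly to $\mu_\infty$. We shall show that, with $p=k(k+1)$,
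\begin{equation}\label{eq:LP}
\|(\mathcal M_{n+1}-\mathcal M_n)\mu_n\|\le C\big(\rho+\lambda^{-\gamma/p}\big).
\end{equation}
Then $\mathcal M_n\mu_n$ is a Cauchy sequence in $L^1$. Hence $\mu_\infty$, and with it $\mu$, is absolutely continuous.

\emph{Step 3: non-concentration.} Fix $J=[x_0,x_0+\rho]$. Let $a\in\R^{k+1}$ be the random vector with entries $a_l=\rho^lr^{(l)}(x_0)/l!$. On $G_J$ it lies in $[-R,R]^{k+1}$. Every cube $Q$ of side $1/\lambda$ satisfies
\begin{equation}\label{eq:cube}
P(G_J,\ a\in Q)\le C\lambda^{-M-2\gamma}.
\end{equation}
Indeed, if the event is not empty, pick a curve $f$ from it and $x\in J$ with $(x,f)$ good. By Taylor's formula, every curve $r$ of the event satisfies
\[
|j_x^{k_0}r-j_x^{k_0}f|\le C\rho^{-k_0}(\lambda^{-1}+\rho^{k+1})\le C\lambda^{-(1-k_0/k)} .
\]
Now \eqref{eq:cube} follows from the definition of a good pair.

\emph{Step 4: proof of \eqref{eq:LP}.} By telescoping, the kernel of $\mathcal M_{n+1}-\mathcal M_n$ is a sum of $M$ terms. Up to the order of the coordinates, each has the form $(\phi_{n+1}-\phi_n)\otimes\Psi$, where $\Psi$ is a product of $M-1$ factors $\phi_n$ or $\phi_{n+1}$. Write $\bx=(x_1,\bx')$ and test such a term against a Borel function $g(\bx,y)$ with $|g|\le1$. The result is
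\[
\int d\bx\ E\Big(w_n(\bx)\int_{\R^{M-1}}\Psi(z-r(\bx'))\,F_z(x_1,r(x_1))\,dz\Big),
\]
where $F_z(x_1,\cdot)=(\phi_{n+1}-\phi_n)*g(\bx,\cdot,z)$. For $M=1$ the integral over $z$ is absent. The function $F_z(x_1,\cdot)$ is bounded by $C$, its derivative is bounded by $C\lambda$, and its Fourier support lies in $\{\lambda\le|\xi|\le4\lambda\}$.

Fix $\bx'$ and average over $x_1\in J$. On $J$ the weight $w_n$ is constant and at most $1_{G_J}$. Replacing $r(x_0+\rho t)$ by $\sum_la_lt^l$ costs at most $C\lambda\rho^{k+1}\le C\rho$. Put $f_z(t,y)=F_z(x_0+\rho t,y)$. Since $\|\Psi\|_1\le C$, H\"older's inequality bounds the average by
\[
C\rho+C\Big(\int E\big(1_{G_J}\,|\Psi(z-r(\bx'))|\,|\mathcal Tf_z(a)|^p\big)\,dz\Big)^{1/p}.
\]
On $G_J$ the vector $r(\bx')$ is bounded, so $|\Psi(z-r(\bx'))|\le C\lambda^{M-1}(1+|z|)^{-M}$. By \eqref{eq:cube} and Lemma \ref{lem:average}, the integral is at most
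\[
C\lambda^{M-1}\,\lambda^{-M-2\gamma}\,\lambda^{1+\gamma}=C\lambda^{-\gamma}.
\]
This is uniform in $\bx'$, $J$ and $g$, and \eqref{eq:LP} follows.
\end{proof}

We can now prove the main result on equation \eqref{eq:model}.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:basic} and \ref{ass:rough} hold.
\begin{enumerate}
\item[(i)] If Assumption \ref{ass:rank} holds, then for every $M\ge1$ and almost every $\bx\in I^M$ the law of $r_T(\bx)$ is absolutely continuous on $\R^M$. The same is true for every curve of the form \eqref{eq:general}.
\item[(ii)] If Assumption \ref{ass:rank} fails, then there are adapted c\`adl\`ag processes $L^j$ such that, with $\Pi=0$, the process $r_t-S_tr_0$ stays in a fixed finite dimensional space. For large $M$, no $r_T(\bx)$ then has a density.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Consider first the curve \eqref{eq:general}. If $Z$ is uniformly rough, apply Proposition \ref{prop:dim} and Theorem \ref{thm:dim}. In general take a sequence of uniformly rough processes which agree with $Z$ with probability tending to $1$. Outside a null set of $\bx$, the values of all the corresponding curves have densities. Hence so does $r(\bx)$.

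Formula \eqref{eq:mild} has the form \eqref{eq:general}, with $e=N_T$ and loadings $A\sigma,A\delta_j$. Its first two terms are known before $T$, because $P(\tau_i=T)=0$. The new loadings satisfy Assumption \ref{ass:rank}, because their $n$-th span is contained in $U_{n+1}$.

(ii) We construct a controlled invariant subspace, as in linear control theory \cite{Won}. Let $\mathcal D=\spn(\delta_1,\dots,\delta_m)$. A relation $A^n\sigma\in U_n$ can be written as $\sum_{i=0}^nA^iw_i=0$, with $w_n\in\sigma+\mathcal D$ and all $w_i\in\R w_n+\mathcal D$. Put $e_0=w_n$ and $e_i=Ae_{i-1}+w_{n-i}$ for $1\le i\le n$. Then $e_n=0$. So $V=\spn(e_0,\dots,e_n)$ satisfies $AV\subset V+\mathcal D$, and $A|_V=A_1+A_2$ with linear maps $A_1:V\to V$ and $A_2:V\to\mathcal D$.

Let $y$ be the $V$-valued solution of $dy=A_1y\,dt+e_0\,dZ$ with $y_0=0$. Choose the $L^j$ such that
\[
\sum_j\delta_j\,dL^j=-A_2y\,dt-(\sigma-e_0)\,dZ .
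\]
Then $dy=Ay\,dt+\sigma\,dZ+\sum_j\delta_j\,dL^j$. Variation of constants gives $r_t=S_tr_0+y_t$.
\end{proof}

\begin{remark}\label{rem:sharp}
In Theorem \ref{thm:main} one cannot replace ``almost every'' by ``every''. Take $m=0$, $\Pi=0$, $\sigma(x)=1/(1+x)$ and $x_0\in I$. Let $X$ be the martingale of \cite{FK} mentioned in the Introduction, and put $dZ_u=dX_u/\sigma(x_0+T-u)$. All assumptions hold. But $r_T(x_0)$ equals $X_T$ up to a constant, so its law is singular.

In Theorem \ref{thm:dim} the threshold $M$ cannot be lowered. To see this, take a random polynomial of degree $M-1$ whose coefficient vector has a singular law of dimension close to $M$.
\end{remark}

\section{Densities or factors}

For analytic curves the singular part of the law can be described without any hypothesis.

\begin{theorem}\label{thm:dich}
Let $r$ be a smooth random curve which is almost surely real analytic, and let $M\ge1$. There is a Borel map $\Phi:I^M\times\R^M\to C^\infty(I)$ such that, for almost every $\bx\in I^M$, the measure
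\[
P\big(r(\bx)\in\cdot\ ,\ r\ne\Phi(\bx,r(\bx))\big)
\]
is absolutely continuous on $\R^M$.
\end{theorem}

We lift the curves to the jet space $\mathbb G=\R^{k+2}$ with coordinates $(x,y_0,\dots,y_k)$. The vector fields
\[
X_1=\partial_x+\sum_{i<k}y_{i+1}\partial_{y_i},\qquad X_2=\partial_{y_k}
\]
satisfy H\"ormander's condition. They are the left invariant generators of a Carnot group structure on $\mathbb G$, whose Haar measure is Lebesgue measure. We write $B(z,\rho)$ for the Carnot--Carath\'eodory balls.

We use three classical facts about the fundamental solution $G$ of $X_1^2+X_2^2$; see \cite{Fol} and \cite[Chapter XIII]{Ste}. For $k=0$, $G$ is the logarithmic potential.
\begin{itemize}
\item Every $u\in C_c^\infty(\mathbb G)$ satisfies $u=\sum_i(X_i^2u)*G$.
\item The maps $g\mapsto(X_ig)*G$ are convolutions with locally integrable kernels.
\item The maps $e\mapsto(X_iX_je)*G$ are of weak type $(1,1)$.
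\end{itemize}
The following lemma is a variant of the result of \cite[Section 7]{DMMPR}. We include a proof, which follows \cite{DR,DMMPR}.

\begin{lemma}\label{lem:jet}
Let $m_+,m_-$ be finite measures on $\mathbb G$, and let $v_+,v_-$ be Borel functions with values in two disjoint compact intervals. Suppose that the distributions $\beta_\pm=X_1m_\pm+X_2(v_\pm m_\pm)$ are finite signed measures. Then $m_+\wedge m_-$ is absolutely continuous.
\end{lemma}

\begin{proof}
Suppose not. By the Lebesgue decomposition and Lusin's theorem there is a compact Lebesgue null set $F$ with the following properties. The measure $\mu=(m_+\wedge m_-)|_F$ is not zero, $m_\pm|_F=f_\pm\mu$ with $f_\pm\ge1$, and $f_\pm,v_\pm$ are continuous on $F$.

For $\rho>0$ let $z$ run over a maximal $\rho$-separated subset of $F$. The balls $B(z,\rho)$ cover $F$, and the balls $B(z,2\rho)$ have bounded overlap. Put
\[
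\epsilon(z)=\sum_\pm\Big(|m_\pm-f_\pm(z)\mu|+|v_\pm m_\pm-v_\pm(z)f_\pm(z)\mu|+\rho|\beta_\pm|\Big)\big(B(z,2\rho)\big).
\]
Then $\sum_z\epsilon(z)\to0$ as $\rho\to0$. This follows from uniform continuity on $F$, and from the fact that the $2\rho$-neighbourhoods of $F$ decrease to $F$. Also $\sum_z\mu(B(z,2\rho))\le C$ and $\sum_z\mu(B(z,\rho))\ge\mu(F)$. So for each $\rho=1/n$ we can select $z$ with
\[
0<\mu(B(z,2\rho))\le C\mu(B(z,\rho)),\qquad\epsilon(z)=o\big(\mu(B(z,\rho))\big).
\]

Translate, dilate and normalize. We obtain measures $\mu_n$, carried by compact null sets, with $\mu_n(B(0,1))=1$ and $\mu_n(B(0,2))\le C$. In $B(0,2)$ both distributions $(X_1+v_\pm(z)X_2)\mu_n$ have the form $X_1e+X_2e'+e''$, with measures $e,e',e''$ of total variation $o(1)$. Since $v_+(z)-v_-(z)$ stays away from zero, the same holds for $X_1\mu_n$ and $X_2\mu_n$.

Multiply $\mu_n$ by a non-negative cut-off function in $C_c^\infty(B(0,2))$ which equals $1$ on $B(0,1)$. Then mollify by averaging over very small left translations, which commute with the $X_i$. We get smooth functions $u_n\ge0$ with $\int u_n\ge1$, whose supports have Lebesgue measure at most $1/n$. They satisfy
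\[
X_iu_n=\sum_jX_je^n_{ij}+g^n_i,\qquad\|e^n_{ij}\|_1\to0,\quad\|g^n_i\|_1\le C,
\]
and all these functions are supported in a fixed compact set. Thus $u_n=a_n+b_n$, where
\[
a_n=\sum_{i,j}(X_iX_je^n_{ij})*G,\qquad b_n=\sum_i(X_ig^n_i)*G .
\]
The sequence $a_n$ tends to $0$ in distributions, and in measure by the weak type inequality. The sequence $b_n$ is relatively compact in $L^1_{\rm loc}$, because its kernels are locally integrable. Since $u_n\to0$ in measure, it follows that $b_n\to0$ in $L^1_{\rm loc}$. Hence $u_n\to0$ in distributions. This contradicts $\int u_n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Let $\xi,\xi_1,\xi_2,\dots$ be independent of each other and of $r$, with a smooth positive density $\varrho$ on $I$.

\emph{Step 1: one maturity.} Let $\mathcal N\subset I\times\R$ be a Borel null set. We claim that, almost surely on $\{(\xi,r(\xi))\in\mathcal N\}$, the conditional law of $r$ given $(\xi,r(\xi))$ is a point mass.

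Fix $k\ge0$ and put $z(x)=(x,j^k_xr)\in\mathbb G$. Suppose that, with positive probability, $z(\xi)\in\mathcal N\times\R^k$ and the conditional law of $r^{(k+1)}(\xi)$ given $z(\xi)$ is not a point mass. Then there are smooth functions $\vartheta_\pm\ge0$, supported in disjoint compact intervals, such that the minimum of the two measures $E\big(\vartheta_\pm(r^{(k+1)}(\xi));\,z(\xi)\in\cdot\big)$ charges $\mathcal N\times\R^k$. By monotone convergence this remains true for
\[
m_\pm=E\int_Iw_\pm(x)\,1_{\{z(x)\in\cdot\}}\,dx,\qquad w_\pm(x)=1_{\Omega_0}\,\chi(x)\varrho(x)\,\vartheta_\pm(r^{(k+1)}(x)).
\]
Here $\chi\in C_c^\infty(I)$ is a suitable non-negative cut-off function, and $\Omega_0$ is an event on which $r^{(k+2)}$ is uniformly bounded on the support of $\chi$.

Let $v_\pm$ be the conditional mean of $r^{(k+1)}(x)$ given $z(x)$ under the measure $w_\pm\,dx\,dP$. For a test function $\varphi$, the derivative of $\varphi(z(x))$ is $X_1\varphi(z(x))+r^{(k+1)}(x)X_2\varphi(z(x))$. Integration by parts gives
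\[
\Big|\int(X_1\varphi+v_\pm X_2\varphi)\,dm_\pm\Big|=\Big|E\int_Iw_\pm'(x)\,\varphi(z(x))\,dx\Big|\le C\|\varphi\|_\infty .
\]
The fields $X_i$ are divergence free, so Lemma \ref{lem:jet} applies. It shows that $m_+\wedge m_-$ does not charge the null set $\mathcal N\times\R^k$, a contradiction.

Thus on $\{(\xi,r(\xi))\in\mathcal N\}$ the derivative $r^{(k+1)}(\xi)$ is almost surely a Borel function of $(\xi,j^k_\xi r)$. By induction on $k$, all derivatives at $\xi$ are Borel functions of $(\xi,r(\xi))$ on this event. An analytic curve is determined by its derivatives at one point, so the claim follows.

\emph{Step 2: several maturities.} Let $W_i=(\xi_l,r(\xi_l))_{l\le i}$. Let $\Omega_i$ be the event that the conditional law of $r$ given $W_i$ is not a point mass. Then $\Omega_{i+1}\subset\Omega_i$ almost surely. We show by induction that
\begin{equation}\label{eq:induction}
P(\Omega_i,\ W_i\in\mathcal N)=0\quad\text{for every Borel null set }\mathcal N\subset\R^{2i}.
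\end{equation}
Step 1 is the case $i=1$. Let $\mathcal N\subset\R^{2i+2}$ be null. Its sections $\mathcal N_w\subset\R^2$ are null for all $w$ outside a null set $\mathcal N'\subset\R^{2i}$. By the induction hypothesis, $P(\Omega_{i+1},\,W_i\in\mathcal N')=0$. Conditionally on $W_i=w$, the curve $r$ is still analytic and independent of $\xi_{i+1}$. For $w\notin\mathcal N'$ we apply Step 1 to this conditional law and to $\mathcal N_w$. Integration over $w$ gives \eqref{eq:induction} for $i+1$.

Let $\Phi$ be the atom of the conditional law of $r$ given $W_M$ where this law is a point mass, and $0$ elsewhere. Outside $\Omega_M$ we have $r=\Phi(W_M)$ almost surely. By \eqref{eq:induction}, the measure $P(W_M\in\cdot\,,\ r\ne\Phi(W_M))$ is absolutely continuous on $\R^{2M}$. Disintegration with respect to $(\xi_1,\dots,\xi_M)$ proves the theorem.
\end{proof}

\begin{remark}
Smoothness would not suffice. A smooth random curve can vanish identically on one interval and be random elsewhere. Note also that $\Phi$ is only measurable, so it gives less than a smooth finite dimensional realization in the sense of \cite{BS,FT}.
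\end{remark}

\section{Applications to Interest Rate Theory}

Theorem \ref{thm:dich} applies at every date to every term structure model with analytic forward curves. For almost all maturities, if $M$ rates almost surely leave some uncertainty about the curve, then they have a joint density. We now give two explicit applications of Theorem \ref{thm:main}.

\begin{example}[Arbitrary stochastic volatility]
Let $\sigma$ be analytic on $[0,\infty)$ and put $\Sigma(x)=\int_0^x\sigma(y)\,dy$. Under a martingale measure, the Heath--Jarrow--Morton equation with variance process $v$ reads
\[
dr_t=(Ar_t+v_t\,\sigma\Sigma)\,dt+\sqrt{v_t}\,\sigma\,dB_t .
\]
Let $v$ be any positive predictable process such that $v$ and $1/v$ have locally bounded paths. It may depend discontinuously on the curve and its history. The equation is \eqref{eq:model} with $Z=\int\sqrt v\,dB$, $\delta_1=\sigma\Sigma$ and $L^1=\int v\,dt$. By Example \ref{ex:rough} and Theorem \ref{thm:main}, for every $T>0$ and every $M$ the rates at almost all $M$-tuples have a joint density, unless
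\begin{equation}\label{eq:riccati}
q_1(A)\sigma=q_2(A)(\sigma\Sigma)
\end{equation}
for some polynomials with $q_1\ne0$ and $\deg q_2\le\deg q_1$.

The loadings of the Vasi\v{c}ek and Cox--Ingersoll--Ross models solve equations $\sigma'=a\sigma+b\,\sigma\Sigma$, so they are among the exceptions. The loading $\sigma(x)=1/(1+x)$ is not. In this case $A^i(\sigma\Sigma)$ is a non-zero multiple of $(1+x)^{-i-1}\log(1+x)$ plus a rational function. Hence \eqref{eq:riccati} forces $q_2=0$, and then $q_1=0$.

Further factors are treated by adding their loadings, and the shapes of their drift terms, to the list of the $\delta_j$.
\end{example}

\begin{example}[The Vasi\v{c}ek model with jumps]
In \cite[Section 6]{FLT} the Vasi\v{c}ek model, with loading $\sigma_0(x)=\rho e^{-ax}$, is perturbed by Poisson jumps of intensity $\lambda$ and shape $-\partial_x\log\psi(\cdot,l(r))$, where $l$ is a linear functional. Absence of arbitrage adds the drift $\lambda\,\partial_x\psi(\cdot,l(r))$. Hypoellipticity is asserted there for generic $\psi$.

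Keep the regularity assumptions of that section, let $r_0$ lie in the domain of $A$, and take
\[
\psi(x,y)=1+b(x)\varphi(y).
\]
Suppose that $b$ is analytic and not quasi-exponential, that $\varphi'$ has no zeros, and that $l(\sigma_0)\ne0$. Then $r_T$ has the form \eqref{eq:general}, with
\[
m=0,\qquad\sigma=\lambda b',\qquad Z_u=\varphi(l(r_u)),\qquad\mathcal E=\R\sigma_0 .
\]
The deterministic terms and the jumps make up $g$. The process $Z$ is covered by Example \ref{ex:rough}(a). So for every such $\psi$ and every $T>0$, the rates at almost all $M$-tuples of maturities have a joint density. The jump maps need not be invertible.
\end{example}

\section{Appendix}

We use the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG}; see \cite[Theorem 1.2 and Section 3]{GLYZ} for this formulation. Let $j\ge1$ and $q=j(j+1)$, and let $K$ be a power of $2$. For $1\le i\le K$ let $g_i\in L^q(\R^j)$ have Fourier support within distance $C_1K^{-j}$ of the arc $\{(u,\dots,u^j):(i-1)/K\le u\le i/K\}$. Then for every $\epsilon>0$,
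\[
\Big\|\sum_ig_i\Big\|_q\le CK^{\epsilon/q}\Big(\sum_i\|g_i\|_q^2\Big)^{1/2},
\]
where $C$ depends only on $j,C_1,\epsilon$. By H\"older's inequality this implies
\begin{equation}\label{eq:dec}
\Big\|\frac1K\sum_ig_i\Big\|_q^q\le CK^{\epsilon-q/2}\,\frac1K\sum_i\|g_i\|_q^q .
\end{equation}
The inequality also holds for functions on $\R^{k+1}$, provided a surjective linear map $\R^{k+1}\to\R^j$ sends their Fourier supports into these neighbourhoods. This follows from a linear change of variables and Fubini's theorem. We iterate it in the manner of Pramanik and Seeger \cite{PS}.

\begin{proof}[Proof of Lemma \ref{lem:average}]
Let $N$ be a large multiple of $k!$, and let $K$ be the largest power of $2$ with $K^N\le\lambda$. Let $\chi$ be a Schwartz function on $\R^{k+1}$ with Fourier support in the unit ball and $|\chi|\ge1$ on $[-R-1,R+1]^{k+1}$.

\begin{enumerate}
\item A smooth partition of unity in $\xi$ splits $f$ into $O(K^k)$ pieces. Each piece is bounded by $C$ and has Fourier support in a set $\{|\xi/\xi_0-1|\le K^{-k}\}$ with $|\xi_0|\ge\lambda$. Fix one piece $\tilde f$. Put $\Gamma(t)=(1,t,\dots,t^k)$ and, for an interval $J\subset[0,1]$,
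\[
g_J(a)=\frac{\chi(a)}{|J|}\int_J\tilde f\big(t,\langle a,\Gamma(t)\rangle\big)\,dt .
\]
Then $|g_J|\le C|\chi|$. The Fourier support of $g_J$ lies within distance $1$ of the set $\{\xi\Gamma(t):t\in J,\ |\xi/\xi_0-1|\le K^{-k}\}$.

\item For $0\le l<N$ let $j_l=\min(k,\lfloor N/(l+1)\rfloor)$ and $p_l=j_l(j_l+1)$, and let $p_N=2$. This sequence is non-increasing, and $p_0=p$. Let $D_l$ be the mean of $\|g_J\|_{p_l}^{p_l}$ over the $K^l$ intervals of length $K^{-l}$ which partition $[0,1]$. We claim that
\begin{equation}\label{eq:step}
D_l\le CK^{\epsilon-p_l/2}D_{l+1}.
\end{equation}
Let $J=[t_0,t_0+K^{-l}]$, $j=j_l$ and $u=K^l(t-t_0)$. There is a surjective linear map $\Lambda$ with $\Lambda\Gamma(t)=(u,\dots,u^j)$, and its norm is at most $CK^{lj}$. Consider the $K$ subintervals $J'$ of $J$. Since $(l+1)j\le N$, the map $\xi_0^{-1}\Lambda$ sends the Fourier support of $g_{J'}$ to within
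\[
C\big(K^{-k}+K^{lj}/\lambda\big)\le CK^{-j}
\]
of the corresponding arc. The function $g_J$ is the mean of the $g_{J'}$, so \eqref{eq:dec} applies with $q=p_l$. As the $g_{J'}$ are bounded, we may then lower the exponent on the right from $p_l$ to $p_{l+1}$. This proves \eqref{eq:step}.

\item For $1\le j\le k$, exactly $N/j$ indices $l$ satisfy $j_l\ge j$. Hence
\[
\sum_{l<N}\frac{p_l}2=\sum_{l<N}\sum_{j=1}^{j_l}j=\sum_{j=1}^kj\cdot\frac Nj=kN .
\]
Since $D_N\le C$, we obtain $D_0\le CK^{(\epsilon-k)N}$. Now sum the pieces and use $K^N\le\lambda<(2K)^N$. For $N$ large and $\epsilon$ small this gives
\[
\|\chi\,\mathcal Tf\|_p^p\le CK^{kp+(\epsilon-k)N}\le C\lambda^{\gamma-k}.
\]

\item The function $\chi\,\mathcal Tf$ has Fourier support in a ball of radius $C\lambda$. The Plancherel--P\'olya inequality therefore yields
\[
\sum_Q\sup_Q|\mathcal Tf|^p\le C\lambda^{k+1}\|\chi\,\mathcal Tf\|_p^p\le C\lambda^{1+\gamma}.\qedhere
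\]
\end{enumerate}
\end{proof}

\end{document}
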